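\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Continuous models for monic representations\\ of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farsi, Gillaspy, Jorgensen, Kang and Packer showed that a monic representation of a finite source-free $k$-graph is determined by a measure on the infinite path space and a family of square-integrable functions $f_\lambda$. We study how regular these functions can be made. Their moduli can always be chosen bounded and upper semicontinuous. Their phases can be chosen continuous exactly when an obstruction on the isotropy vanishes, as it does for every irreducible representation. For $k=1$, every irreducible or aperiodic monic representation has a model in which the $f_\lambda$ are continuous. For each $k\ge2$ there is an irreducible monic representation with no such model. We also extend the universal representation model beyond the nonnegative case.
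\end{abstract}

\noindent\textit{2010 Mathematics Subject Classification:} 46L05, 46L55, 37A20.

\tableofcontents

\section{Introduction}

Kumjian and Pask \cite{KP} attached to each higher-rank graph $\Lambda$ a $C^*$-algebra $C^*(\Lambda)$, generalizing the Cuntz--Krieger algebras. These algebras are seldom of type I, so their representations are studied one family at a time. The \emph{monic} representations are those with a cyclic vector for the commutative subalgebra $C_0(\Lambda^\infty)$. They were introduced for Cuntz algebras by Dutkay and Jorgensen \cite{DJ} and studied for Cuntz--Krieger algebras by Bezuglyi and Jorgensen \cite{BJ}. For finite source-free $k$-graphs, the main theorem of Farsi, Gillaspy, Jorgensen, Kang and Packer \cite[Theorem 4.2]{FGJKP} says that they are, up to unitary equivalence, the $\Lambda$-projective representations
\[
T_\lambda f=f_\lambda\cdot(f\circ\sigma^{d(\lambda)}),\qquad f\in L^2(\Lambda^\infty,\mu).
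\]
Farsi, Gillaspy and Gon\c calves \cite{FGG} extended this to row-finite $k$-graphs. Renault's disintegration theorem \cite{Ren} describes arbitrary representations in similar terms. In a different direction, Brothier, Sims and Wijesena \cite{BSW} have recently classified the representations of finite Pythagorean dimension.

In \cite{FGJKP,FGG} the functions $f_\lambda$ are only square-integrable, and they depend on the choice of a cyclic vector $\xi$. It is natural to ask whether a good choice makes them continuous, that is, whether $C(\Lambda^\infty)\xi$ can be made invariant under every $T_\lambda$.

Our main result, Theorem \ref{thm:main}, strengthens \cite[Theorem 4.2]{FGJKP} in three ways. With no additional hypothesis, the moduli $|f_\lambda|$ can be taken bounded and upper semicontinuous. If the representation is irreducible, or almost every path is aperiodic, or $k=1$, the phases can be taken continuous as well. If $k=1$ and the representation is irreducible or aperiodic, the $f_\lambda$ themselves can be taken continuous. Examples show that the last conclusion fails for a reducible representation of $\mathcal O_2$, and for an irreducible representation in each rank $k\ge2$. So the statement that all irreducible monic representations of finite $k$-graphs have continuous models is true precisely for $k=1$. We do not know whether aperiodicity is enough for a continuous model when $k\geq2$.

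For probability-preserving actions, the replacement of a measurable cocycle by a continuous one goes back to Ko\v cergin \cite{Koc}; see also Rudolph \cite{Rud}. The successive approximation in Proposition \ref{prop:close} is in that tradition. Here the maps are not invertible and the measure is only quasi-invariant. Moreover, when we change the moduli, the new measure must remain finite. We also use McShane's extension formula \cite{McS}, a marker construction modelled on Krieger's lemma \cite{Kr} and on Lazard elimination, and Ledrappier's example \cite{Led}, which was connected with $2$-graphs in \cite{PRW}.

Section \ref{sec:found} fixes notation and restates the theorem of \cite{FGJKP} in terms of cocycles. Section \ref{sec:tools} develops the approximation tools. Section \ref{sec:main} proves the main theorem and presents the examples. It also contains two necessary and sufficient conditions, valid in every rank: Theorem \ref{thm:phase} for continuous phases, and Theorem \ref{thm:nonvan} for continuous nowhere vanishing functions. Section \ref{sec:univ} shows that every irreducible monic representation lies in the universal representation of \cite{FGJKP}, after a twist by an automorphism fixing $C(\Lambda^\infty)$.

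\section{Foundational material}\label{sec:found}

\subsection{Higher-rank graphs}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, the path $\lambda$ factors uniquely as a path of degree $m$ times a path of degree $n$. We write $\Lambda^n=d^{-1}(n)$ and $|n|=n_1+\dots+n_k$, and $r,s$ for range and source. Paths whose degree is a basis vector $e_i$ are \emph{edges}. All our $k$-graphs are row-finite and source-free: $0<|v\Lambda^n|<\infty$ for all $v\in\Lambda^0$ and $n\in\N^k$. We call $\Lambda$ \emph{finite} if every $\Lambda^n$ is finite.

The algebra $C^*(\Lambda)$ is universal for partial isometries $s_\lambda$ such that the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections and
\[
s_\lambda s_\eta=s_{\lambda\eta}\ \text{ if }s(\lambda)=r(\eta),\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^* .
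\]
Let $X=\Lambda^\infty$ be the infinite path space. The cylinders $Z(\lambda)$ form a basis of compact open sets, and $X$ is compact if $\Lambda$ is finite. The prefixing map $\sigma_\lambda:Z(s(\lambda))\to Z(\lambda)$, $x\mapsto\lambda x$, is a homeomorphism whose inverse is a restriction of the shift $\sigma^{d(\lambda)}$. We embed $C_0(X)$ in $C^*(\Lambda)$ by $\chi_{Z(\lambda)}\mapsto s_\lambda s_\lambda^*$.

The \emph{orbit relation} $\cR$ consists of the pairs $(x,y)$ with $\sigma^mx=\sigma^ny$ for some $m,n$. A union of orbits is called \emph{saturated}. The subgroup
\[
\Per(x)=\{m-n:\sigma^mx=\sigma^nx\}\subseteq\Z^k
\]
is constant on orbits. For $k=1$ it is nonzero exactly when $x$ is eventually periodic.

\subsection{$\Lambda$-projective systems and cocycles}

Measures are finite Borel measures on $X$, and $\mu\sim\nu$ means that they have the same null sets. We call $\mu$ \emph{quasi-invariant} if all $\sigma_\lambda$ and their inverses preserve null sets. Every conull set then contains a saturated conull Borel set, and we pass to such sets without comment. A function class is called continuous, or semicontinuous, if it has such a representative.

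A \emph{cocycle} with values in an abelian group is a family $(\rho_n)_{n\in\N^k}$ of Borel functions with $\rho_{m+n}=\rho_m+\rho_n\circ\sigma^m$ a.e. A function $u$ has the \emph{coboundary} $(\partial u)_n=u-u\circ\sigma^n$. We write $\T$-valued cocycles multiplicatively.

For quasi-invariant $\mu$, let $g_n^\mu$ be the function which on each $Z(\lambda)$, $\lambda\in\Lambda^n$, is the reciprocal of $d(\mu\circ\sigma_\lambda^{-1})/d\mu$. At an atom, $g_n^\mu(x)=\mu(\{x\})/\mu(\{\sigma^nx\})$. Then $\phi^\mu=\log g^\mu$ is a real cocycle. Writing $\Sigma_nF(z)=\sum_{\sigma^ny=z}F(y)$ for $F\ge0$, we have
\begin{equation}\label{eq:cov}
\int\Sigma_nF\,d\mu=\int\frac{F}{g_n^\mu}\,d\mu,\qquad\qquad \phi^{e^u\mu}=\phi^\mu+\partial u .
\end{equation}

A $\Lambda$-projective system on $(X,\mu)$, for the standard prefixing and coding maps, is a family
\[
f_\lambda=\chi_{Z(\lambda)}\,c_{n}\,(g_{n}^\mu)^{-1/2},\qquad n=d(\lambda),
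\]
where $c$ is a $\T$-valued cocycle, the \emph{phase}. We write $\pi_{\mu,c}$ for the representation on $L^2(X,\mu)$ given by $\pi_{\mu,c}(s_\lambda)f=f_\lambda\cdot(f\circ\sigma^{d(\lambda)})$.

A representation $\pi$ is \emph{monic} if every $\pi(s_\lambda)$ is nonzero and $\pi(C_0(X))$ has a cyclic vector.

\begin{thm}[{\cite[Theorems 3.13, 4.2, 4.4]{FGJKP}, \cite[Sections 3, 4]{FGG}}]\label{thm:known}\
\begin{itemize}
\item[(a)] Up to unitary equivalence, the monic representations are the $\pi_{\mu,c}$ with $\mu$ quasi-invariant and of full support.
\item[(b)] $\pi_{\mu,c}\cong\pi_{\nu,b}$ if and only if $\mu\sim\nu$ and $b=c\,\partial h$ for a Borel $h:X\to\T$.
\item[(c)] $\pi_{\mu,c}$ is irreducible if and only if $\mu$ is ergodic, that is, every saturated Borel set is null or conull.
\end{itemize}
\end{thm}

Parts (b) and (c) hold because $C_0(X)$ generates the maximal abelian algebra $L^\infty(X,\mu)$, so that intertwiners are multiplication operators. By (b), the measure and the phase can be changed independently.

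\begin{defn}
A \emph{model} of a monic representation $\pi$ is a representation $\pi_{\mu,c}\cong\pi$. We call $\pi$ \emph{aperiodic} if $\Per(x)=\{0\}$ for $\mu$-a.e.\ $x$. The \emph{isotropy character} of $c$ at $x$ is
\[
\hat c_x(m-n)=c_m(x)\overline{c_n(x)}\qquad(\sigma^mx=\sigma^nx).
\]
\end{defn}

Adding the same element of $\N^k$ to $m$ and $n$ does not change the right side. It follows that $\hat c_x$ is a well-defined character of $\Per(x)$ and is constant on orbits. It does not change when $c$ is multiplied by a coboundary.

\section{Cocycles on the infinite path space: first analysis}\label{sec:tools}

In this section $\mu$ is quasi-invariant and has full support. We show that a real cocycle which can be made uniformly small can also be made continuous, and that phases with trivial isotropy character have logarithms of this kind.

\subsection{Walks and Lipschitz approximation}

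Give each edge $\eta$ a length $\ell(\eta)\in\{1,2,\dots\}$ so that only finitely many edges have any given length. If $\Lambda$ is finite, take $\ell\equiv1$. Let $\ell_i(x)$ be the length of the edge $x(0,e_i)$. For a real cocycle $\rho$ put
\[
\|\rho\|=\max_i\ \operatorname{ess\,sup}\,|\rho_{e_i}|/\ell_i .
\]

A \emph{walk} is a finite, possibly empty, sequence of steps. Each step goes forward from a point $x$ to $\sigma^{e_i}x$, or backward from $\sigma^{e_i}x$ to $x$, and has length $\ell_i(x)$. Let $\ell(\gamma)$ be the total length of a walk $\gamma$. Let $\rho(\gamma)$ be the sum of the values $\rho_{e_i}(x)$, taken with sign $+$ for forward steps and $-$ for backward steps. Suppose $\gamma$ goes from $y$ to $x$, and the degrees of its forward and backward steps sum to $m$ and $n$ respectively. Induction on the number of steps gives
\begin{equation}\label{eq:walk}
\sigma^my=\sigma^nx,\qquad \rho(\gamma)=\rho_m(y)-\rho_n(x),\qquad \ell(\gamma)\ge|m|+|n| .
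\end{equation}
Each step applies some $\sigma_\eta^{\pm1}$ with $\eta$ an edge. Hence the walks of length at most $R$ are described by finitely many homeomorphisms between clopen subsets of $X$.

\begin{lemma}\label{lem:flat}
Let $\rho$ be a real cocycle, $\delta>0$, and $\theta:X\to[-\infty,\infty)$ Borel. Put
\[
u(x)=\sup\{\theta(y)+\rho(\gamma)-\delta\ell(\gamma):\ y\in X,\ \gamma\text{ a walk from $y$ to $x$}\}.
\]
If $u$ is finite a.e., then $\|\rho+\partial u\|\le\delta$.
\end{lemma}

\begin{proof}
The function $u$ is a countable supremum of Borel functions. Let $x'=\sigma^{e_i}x$. Appending one step to a walk gives $u(x')\ge u(x)+\rho_{e_i}(x)-\delta\ell_i(x)$ and $u(x)\ge u(x')-\rho_{e_i}(x)-\delta\ell_i(x)$.
\end{proof}

\begin{lemma}\label{lem:lusin}
Let $\eps>0$ and let $u$ be a real Borel function with $\|\partial u\|\le\eps$. There are bounded continuous functions $v_l$ with $\|\partial v_l\|\le\eps$ and $v_l\to u$ in measure. If $\nu\sim\mu$ and $e^u\in L^1(\nu)$, we may also arrange that $e^{v_l}\to e^u$ in $L^1(\nu)$.
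\end{lemma}

\begin{proof}
Truncating $u$ at $\pm M$ does not increase $\|\partial u\|$. By dominated convergence we may therefore assume $|u|\le M$. Choose continuous $q_l$ with $|q_l|\le M$ and $q_l\to u$ a.e., and put
\[
v_l(x)=\inf\{q_l(y)+\eps\ell(\gamma):\ y\in X,\ \gamma\text{ a walk from $y$ to $x$}\}.
\]
Then $|v_l|\le M$ and $\|\partial v_l\|\le\eps$. Only walks of length at most $2M/\eps$ matter. So $v_l$ is a minimum of finitely many continuous functions with clopen domains, and is continuous. On a saturated conull set, $v_l(x)$ converges to $\min_\gamma(u(y)+\eps\ell(\gamma))$, which equals $u(x)$. Bounded convergence finishes the proof.
\end{proof}

\begin{prop}\label{prop:close}
Let $\rho$ be a real cocycle. Suppose that for each $\delta>0$ there is a Borel function $u_\delta$ with $\|\rho+\partial u_\delta\|\le\delta$. Then there is a real Borel function $U$ such that $\rho+\partial U$ is continuous. If every $e^{u_\delta}$ is $\mu$-integrable, $U$ can be chosen with $e^U\in L^1(\mu)$.
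\end{prop}

\begin{proof}
Write $u_j$ for the function belonging to $\delta=2^{-j-1}$, so that $\|\partial(u_j-u_{j+1})\|\le2^{-j}$. We choose bounded continuous $v_1,v_2,\dots$ recursively, and put $V_j=\sum_{i<j}v_i$ and $U_j=u_j+V_j$. By Lemma \ref{lem:lusin}, choose $v_j$ with $\|\partial v_j\|\le2^{-j}$ such that
\[
U_{j+1}-U_j=v_j-(u_j-u_{j+1})
\]
has modulus at most $2^{-j}$ outside a set of measure $2^{-j}$. In the integrable case, use the finite measure $\nu=e^{u_{j+1}+V_j}\mu$ in that lemma to obtain also
\[
\int|e^{U_{j+1}}-e^{U_j}|\,d\mu=\int|e^{v_j}-e^{u_j-u_{j+1}}|\,d\nu\le2^{-j}.
\]
By the Borel--Cantelli lemma $U_j$ converges a.e.\ to a finite function $U$. In the integrable case $e^U\in L^1(\mu)$ by Fatou's lemma. Letting $j\to\infty$ in $\rho+\partial U_j=(\rho+\partial u_j)+\partial V_j$ gives $\rho+\partial U=\sum_j\partial v_j$ a.e. This series converges locally uniformly.
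\end{proof}

\subsection{Logarithms of phases}

The path groupoid of $\Lambda$ is amenable \cite[Theorem 5.5]{KP}, and hence so is its quotient $\cR$. By the Connes--Feldman--Weiss theorem \cite{CFW}, on a saturated conull set $\cR$ is an increasing union of Borel equivalence relations $\cR_j$ with finite classes.

\begin{prop}\label{prop:log}
Let $c$ be a $\T$-valued cocycle with $\hat c_x=1$ a.e. Then $c=e^{\ii\rho}$ for a real cocycle $\rho$ which satisfies the hypothesis of Proposition \ref{prop:close}.
\end{prop}

\begin{proof}
Since $\hat c=1$, the formula $c(x,y)=c_m(x)\overline{c_n(y)}$, for $\sigma^mx=\sigma^ny$, defines a function on $\cR$ with $c(x,y)c(y,z)=c(x,z)$.

Let $\cR_0$ be equality. Only finitely many points are joined to a given $x$ by a walk of length at most $2^j$. After passing to a subsequence, we may assume that for $j\geq1$ all these points are $\cR_j$-equivalent to $x$, unless $x$ lies in a set of measure at most $2^{-j}$. For almost every $x$ this then holds for all $j\ge J(x)$.

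Let $x_j$ be the least point of the $\cR_j$-class of $x$ in a fixed Borel linear order, and put $h_j(x)=c(x,x_j)$. Then $h_0=1$, and $c(x,y)=h_j(x)\overline{h_j(y)}$ on $\cR_j$. So $h_{j+1}/h_j=e^{\ii a_j}$ for a Borel function $a_j:X\to[0,2\pi)$ which is constant on $\cR_j$-classes. Put
\[
\rho(x,y)=\sum_{j\ge0}\bigl(a_j(x)-a_j(y)\bigr),\qquad \rho_n(x)=\rho(x,\sigma^nx).
\]
On $\cR_J$ only the terms with $j<J$ contribute. There $|\rho|\le2\pi J$ and $e^{\ii\rho(x,y)}=c(x,y)$. For a nonempty walk $\gamma$ from $y$ to $x$ we obtain
\[
|\rho(\gamma)|=|\rho(y,x)|\le2\pi\max\{J(x),\,1+\log_2\ell(\gamma)\}.
\]
Hence the function $u$ of Lemma \ref{lem:flat}, with $\theta=0$, is finite a.e.\ for every $\delta>0$.
\end{proof}

\section{Regular models for monic representations}\label{sec:main}

We now state the main theorem. It follows by combining Theorems \ref{thm:phase}, \ref{thm:usc} and \ref{thm:rankone} below with Theorem \ref{thm:known}(b). Section \ref{sec:examples} shows where its conclusions stop.

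\begin{thm}\label{thm:main}
Let $\Lambda$ be a finite $k$-graph with no sources. Every monic representation $\pi$ of $C^*(\Lambda)$ has a model with all of the following properties.
\begin{itemize}
\item[(a)] Each $|f_\lambda|$ is bounded and upper semicontinuous.
\item[(b)] If $\pi$ is irreducible, or $\pi$ is aperiodic, or $k=1$, the phase is continuous.
\item[(c)] If $k=1$ and $\pi$ is irreducible or aperiodic, each $f_\lambda$ is continuous.
\end{itemize}
\end{thm}

\subsection{Continuous phases}

The next theorem does not require $\Lambda$ to be finite.

\begin{thm}\label{thm:phase}
Let $\Lambda$ be row-finite and source-free, and let $\pi=\pi_{\mu,c}$ be monic. The following are equivalent.
\begin{itemize}
\item[(a)] $\pi\cong\pi_{\mu,b}$ for a continuous $\T$-valued cocycle $b$.
\item[(b)] There is a continuous $\T$-valued cocycle $b$ with $\hat b_x=\hat c_x$ for $\mu$-a.e.\ $x$.
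\end{itemize}
These conditions hold if $\pi$ is irreducible, if $\pi$ is aperiodic, or if $k=1$.
\end{thm}

\begin{proof}
Coboundaries do not change isotropy characters, so (a) implies (b). Assume (b). By Propositions \ref{prop:log} and \ref{prop:close}, $c\overline b=e^{\ii\rho}$ with $\rho+\partial U$ continuous for some $U$. Then $c\,\partial(e^{\ii U})=b\,e^{\ii(\rho+\partial U)}$ is continuous, which gives (a).

If $\pi$ is aperiodic, (b) holds with $b=1$. If $\pi$ is irreducible, then $\mu$ is ergodic. Since $\Z^k$ has countably many subgroups, $\Per(x)$ is a.e.\ constant, and then so is the character $\hat c_x$. Extend this character to a character $n\mapsto z^n$ of $\Z^k$, and take $b_n=z^n$.

Let $k=1$. There are countably many eventually periodic points, so only atoms matter in (b). It suffices to find a continuous real function $a$ whose sum over each periodic cycle is a prescribed number modulo $2\pi$; we then take $b_1=e^{\ii a}$. Let $Q_j$ be the set of periodic points with least period in $[2^j,2^{j+1})$. Each $Z(v)$ contains finitely many points of $Q_0\cup\dots\cup Q_j$, so this set is closed and discrete. By Tietze's theorem we can recursively choose continuous $a_j:X\to[0,2\pi2^{-j}]$, vanishing on $Q_0\cup\dots\cup Q_{j-1}$, such that $a_0+\dots+a_j$ has the prescribed sums on the cycles in $Q_j$. Take $a=\sum_j a_j$.
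\end{proof}

\subsection{Semicontinuous moduli}

For the rest of Section \ref{sec:main}, $\Lambda$ is finite and $\mu$ is quasi-invariant with full support.

A \emph{weight} is a $k$-tuple $a=(a_1,\dots,a_k)$ of bounded, strictly positive Borel functions on $X$. For $n\in\N^k$, consider the lattice paths $0=p_0,p_1,\dots,p_{|n|}=n$ with $p_{j+1}=p_j+e_{i_j}$. Let $[a]_n(x)$ be the largest of the products $\prod_ja_{i_j}(\sigma^{p_j}x)$ over these paths, with $[a]_0=1$. Put
\[
\Theta_R(a)=\sup_{z\in X}\sum_{|n|=R}\Sigma_n[a]_n(z).
\]
Cutting a lattice path after $R$ steps shows that $\Theta_{R+S}(a)\le\Theta_R(a)\Theta_S(a)$. We call $a$ \emph{subcritical} if $\Theta_R(a)<1$ for some $R$. Then $\Theta_R(a)$ decays exponentially in $R$.

For $a$ subcritical and $\nu\sim\mu$, define
\[
D(a,\nu)=\sup_n\,[a]_n/g_n^\nu\ \ge1 .
\]
By \eqref{eq:cov},
\begin{equation}\label{eq:dom}
\int\sum_n[a]_n/g^\nu_n\,d\nu\le\nu(X)\sum_R\Theta_R(a)<\infty .
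\end{equation}
So $\nu'=D(a,\nu)\,\nu$ is finite. The inequality $[a]_{e_i+n}\ge a_i\cdot([a]_n\circ\sigma^{e_i})$ shows that $D=D(a,\nu)$ satisfies $D\ge(a_i/g^\nu_{e_i})\,D\circ\sigma^{e_i}$. Thus $g^{\nu'}_{e_i}\ge a_i$ a.e.

Call $(\nu,a)$ \emph{admissible} if $\nu\sim\mu$, the weight $a$ is continuous and subcritical, and $a_i\le g^\nu_{e_i}$ a.e.\ for all $i$. For a small constant weight $a$, the pair $(D(a,\mu)\mu,a)$ is admissible.

\begin{lemma}\label{lem:improve}
Let $(\nu,a)$ be admissible, $0<\kappa<1$ and $\eps>0$. There is an admissible pair $(\nu',a')$ with $\nu'\ge\nu$, $\nu'(X)<\nu(X)+\eps$ and $a'\ge\kappa a$, such that $a'_i\ge\kappa g^\nu_{e_i}$ for all $i$ outside a set of $\mu$-measure less than $\eps$.
\end{lemma}

\begin{proof}
Write $g=g^\nu$. Fix a saturated conull Borel set $X_0$ on which the cocycle identity and the inequalities $a_i\le g_{e_i}$ hold everywhere. By \eqref{eq:cov}, $H=\sum_q\kappa^{|q|/2}\Sigma_qg_q$ is $\nu$-integrable. Lusin's theorem gives a compact $K\subseteq X_0$ with $\mu(X\setminus K)<\eps$ and a constant $C\ge1$ such that, on $K$, each $g_{e_i}$ is continuous, $g_{e_i}\le Ca_i$, and $H\le C$. Put
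\[
\tilde a_i=\kappa\max\{a_i,\ \chi_Kg_{e_i}\}.
\]
This weight is upper semicontinuous, and $\tilde a_i\le\kappa g_{e_i}$ on $X_0$.

We claim that $\tilde a$ is subcritical. Consider a lattice path from $0$ to $n$ and a point $y$. Either none of the points $\sigma^{p_j}y$ lies in $K$, or there is a last one, $\sigma^qy$, and then $y\in X_0$. Hence
\[
[\tilde a]_n(y)\le\kappa^{|n|}[a]_n(y)+C\kappa^{|n|}\sum_{q\le n}g_q(y)\,\chi_K(\sigma^qy)\,[a]_{n-q}(\sigma^qy).
\]
On $K$ we have $\Sigma_qg_q\le C\kappa^{-|q|/2}$. Applying $\Sigma_n$ and summing over $|n|=R$ therefore gives
\[
\Theta_R(\tilde a)\le\kappa^R\Theta_R(a)+C^2\kappa^{R/2}(R+1)^k\sup_S\Theta_S(a).
\]
This tends to $0$, which proves the claim. Fix $R$ with $\Theta_R(\tilde a)<1$.

Choose continuous weights $a^{l}$ decreasing pointwise to $\tilde a$. The continuous functions $\sum_{|n|=R}\Sigma_n[a^l]_n$ decrease to a function which is everywhere less than $1$. By compactness of $X$, the weight $a^l$ is subcritical for all $l\ge l_0$. By \eqref{eq:dom} for $a^{l_0}$, the terms $[a^l]_n/g_n$ tend to $0$ a.e.\ as $|n|\to\infty$, uniformly in $l\ge l_0$. Hence $D(a^l,\nu)$ decreases a.e.\ to $D(\tilde a,\nu)$, which equals $1$ because $[\tilde a]_n\le g_n$ on $X_0$. By dominated convergence, $a'=a^l$ and $\nu'=D(a^l,\nu)\nu$ have the required properties for large $l$.
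\end{proof}

\begin{thm}\label{thm:usc}
There are a measure $\nu\sim\mu$ and an increasing sequence of continuous subcritical weights $a^j$ such that $g^\nu_{e_i}=\sup_ja^j_i$ a.e.\ for every $i$. In particular, for every phase $c$, the functions $|f_\lambda|$ of $\pi_{\nu,c}$ are bounded and upper semicontinuous.
\end{thm}

\begin{proof}
Start from any admissible pair and apply Lemma \ref{lem:improve} repeatedly, with $\kappa_j=1-2^{-j}$ and $\eps_j=2^{-j}$ for $j\ge1$. We obtain admissible pairs $(\nu_j,a^j)$. The measures $\nu_j$ increase to a finite measure $\nu\sim\mu$. Their densities converge a.e., so $g^{\nu_j}\to g^\nu$ a.e. By the Borel--Cantelli lemma, at almost every point
\[
\kappa_jg^{\nu_j}_{e_i}\le a^{j+1}_i\le g^{\nu_{j+1}}_{e_i}\quad\text{for all large }j .
\]
Thus $a_i^j\to g^\nu_{e_i}$ a.e. Since $a^{j+1}\ge\kappa_ja^j$, multiplying $a^j$ by $\prod_{l\ge j}\kappa_l$ makes the sequence increasing. This changes neither the limit nor subcriticality.

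Finally, $|f_\lambda|$ is the product of $\chi_{Z(\lambda)}$ and finitely many of the bounded upper semicontinuous functions $\inf_j(a_i^j\circ\sigma^p)^{-1/2}$.
\end{proof}

\subsection{Nowhere vanishing models}

We next determine when the moduli can be made continuous and strictly positive. The conditional probability of $x$ given $\sigma^nx$ is
\[
P_n(x)=g_n^\mu(x)\big/(\Sigma_ng_n^\mu)(\sigma^nx).
\]
The criterion involves only exponential growth rates.

\begin{thm}\label{thm:nonvan}
The following are equivalent.
\begin{itemize}
\item[(a)] There is a measure $\nu\sim\mu$ for which $\phi^\nu$ is a continuous real cocycle.
\item[(b)] There is a continuous real cocycle $\psi$ such that, as $|n|\to\infty$,
\[
\log\sup_X\Sigma_ne^{\psi_n}\le o(|n|)\qquad\text{and}\qquad\log P_n(x)\le\psi_n(x)+o(|n|),
\]
the latter for each $x$ in a Borel set whose saturation is conull.
\end{itemize}
Consequently, $\pi_{\mu,c}$ has a model in which every $f_\lambda$ is continuous and nowhere zero on $Z(\lambda)$ if and only if both (b) and Theorem \ref{thm:phase}(b) hold.
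\end{thm}

\begin{proof}
Assume (a) and put $\psi=\phi^\nu$. Given $\eps>0$, choose $m$ so that each $\psi_{e_i}$ varies by at most $\eps$ on cylinders of degree $m$. If $z,z'$ lie in one such cylinder, then $|\psi_n(\lambda z)-\psi_n(\lambda z')|\le\eps|n|$ for all $\lambda\in\Lambda^nr(z)$. Since $\int\Sigma_ne^{\psi_n}d\nu=\nu(X)$, we get
\[
\Sigma_ne^{\psi_n}\le e^{\eps|n|}\,\nu(X)\big/\min_{\eta\in\Lambda^m}\nu(Z(\eta)).
\]
This proves the first estimate. By \eqref{eq:cov}, $\int P_ne^{-\psi_n}d\nu=\int\Sigma_nP_n\,d\nu\le\nu(X)$. So $\sum_ne^{-\eps|n|}P_ne^{-\psi_n}$ is finite a.e.\ for each $\eps>0$, which proves the second.

Assume (b). Put $\rho=\phi^\mu-\psi$, fix $\delta>0$, and define $u$ as in Lemma \ref{lem:flat} with
\[
\theta(y)=\inf_m\bigl(\psi_m(y)-\log P_m(y)+\tfrac\delta2|m|\bigr).
\]
This function is finite on the set in (b), so $u>-\infty$ a.e. The function $H=\sum_me^{-\delta|m|/2}\Sigma_mg_m^\mu$ is $\mu$-integrable, and for all $m$,
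\[
\exp\bigl(\theta(y)+\rho_m(y)-\delta|m|\bigr)\le e^{-\delta|m|/2}(\Sigma_mg^\mu_m)(\sigma^my)\le H(\sigma^my).
\]
By \eqref{eq:walk}, $e^{u}\le\sum_ne^{-\delta|n|}e^{-\rho_n}\,H\circ\sigma^n$. Hence \eqref{eq:cov} gives
\[
\int e^u\,d\mu\le\sum_ne^{-\delta|n|}\int H\cdot\Sigma_ne^{\psi_n}\,d\mu<\infty .
\]
So $\|\rho+\partial u\|\le\delta$ and $e^u\in L^1(\mu)$. Proposition \ref{prop:close} provides $U$ with $e^U\in L^1(\mu)$ and $\rho+\partial U$ continuous. The measure $\nu=e^U\mu$ has $\phi^\nu=\psi+\rho+\partial U$, which proves (a). The last assertion follows from Theorem \ref{thm:known}(b).
\end{proof}

\subsection{Continuous models in rank one}

In this subsection $k=1$. We write $\partial u=u-u\circ\sigma$ and $F^{(n)}=\sum_{i<n}F\circ\sigma^i$. The plan is to move the discontinuities left by Theorem \ref{thm:usc} into a closed null set, and then to make the $f_\lambda$ vanish on that set.

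Call a clopen set $B\subseteq X$ \emph{complete} if there is a finite union $E$ of periodic cycles such that every $x\in X$ has $\sigma^nx\in B\cup E$ for some $n\ge0$.

\begin{lemma}\label{lem:marker}
Suppose that the eventually periodic points form a $\mu$-null set. Then there are complete sets $B_1\supseteq B_2\supseteq\cdots$ whose intersection $N$ satisfies $\mu(N)=0$ and $N\cap\sigma^{-n}N=\emptyset$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $B$ complete and $\lambda$ of degree $n\ge1$, put
\[
B_\lambda=B\setminus\bigl(Z(\lambda)\cap\sigma^{-n}B\bigr).
\]
If $x\in B$, then either some $\sigma^{in}x$ lies in $B_\lambda$, or $x=\lambda\lambda\lambda\cdots$. So $B_\lambda$ is complete. No $x\in Z(\lambda)$ has both $x$ and $\sigma^nx$ in $B_\lambda$. Applying this operation successively for all $\lambda$ gives complete sets $B\supseteq C_1\supseteq C_2\supseteq\cdots$ whose intersection $C$ is disjoint from $\sigma^{-n}C$ for every $n\ge1$.

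We use these sets to show that $B$ contains complete sets of arbitrarily small measure. Given $\eps>0$, choose $j$ and a compact $K\subseteq C$ containing no eventually periodic point, with $\mu(C_j\setminus K)<\eps$. Each $x\in K$ has $\sigma^nx\in C_j$ for some $n\ge1$, and this point is not in $C$. By compactness there are $i>j$ and $R$ with
\[
K\subseteq W:=C_i\cap\bigcup_{n=1}^R\sigma^{-n}(C_j\setminus C_i).
\]
Every point of $W$ later visits $C_j\setminus C_i\subseteq C_j\setminus W$. Thus $C_j\setminus W$ is complete, and its measure is less than $\eps$.

Now enumerate the paths of positive degree as $\lambda_1,\lambda_2,\dots$, put $B_0=X$, and let $B_j$ be a complete subset of $(B_{j-1})_{\lambda_j}$ of measure less than $1/j$.
\end{proof}

\begin{thm}\label{thm:rankone}
Let $k=1$, and suppose that $\pi_{\mu,c}$ is irreducible or aperiodic. There is a measure $\omega\sim\mu$ such that all the functions $|f_\lambda|$ of $\pi_{\omega,c}$ are continuous.
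\end{thm}

\begin{proof}
Suppose first that $\pi_{\mu,c}$ is irreducible and not aperiodic. Then $\mu$ is carried by the orbit of a periodic point $x$. For a continuous map with upper semicontinuous entropy, such as $\sigma$, every ergodic invariant measure is an equilibrium state of some continuous function \cite{Jen}. Choose such a function $F$ for the invariant measure on the cycle of $x$, and subtract a constant so that its pressure is $0$. That measure has entropy $0$, so $F$ sums to $0$ over the cycle. Zero pressure gives the first estimate of Theorem \ref{thm:nonvan}(b) for $\psi_n=F^{(n)}$. The second holds at $x$ because $\log P_n(x)\le0$ and $\psi_n(x)$ is bounded. Theorem \ref{thm:nonvan} now gives $\omega$.

From now on $\pi_{\mu,c}$ is aperiodic. Take $\nu$ and $a^l$ from Theorem \ref{thm:usc}, and put $F_l=\log a^l_1$ and $F=\sup_lF_l$. Then $F=\phi^\nu_1$ a.e. If $x$ has period $q$, then $[a^l]_q(x)^n\le\Theta_{nq}(a^l)\to0$, so $F_l^{(q)}(x)<0$. As $F$ is bounded below, it follows that $F$ is finite at every periodic point.

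Take $B_j$ and $N$ from Lemma \ref{lem:marker}, with finite sets $E_j$ witnessing completeness. The hitting time $\tau_j(x)=\inf\{n\ge0:\sigma^nx\in B_j\}$ is finite a.e. We can therefore choose $l_1<l_2<\cdots$ so that
\begin{equation}\label{eq:lj}
F-F_{l_j}<2^{-j}\text{ on }E_j,\qquad \mu\bigl\{x:(F-F_{l_j})^{(\tau_j(x))}(x)>2^{-j}\bigr\}<2^{-j}.
\end{equation}
Put $\Delta_j=F_{l_{j+1}}-F_{l_j}\ge0$, so that $F=F_{l_1}+\sum_j\Delta_j$.

\emph{Step 1: moving $\Delta_j$ into $B_j$.} Define
\[
u_j(x)=\sup\{\Delta_j^{(n)}(x)-2^{-j}n:\ n\in\N,\ n\le\tau_j(x)\}\ge0 .
\]
We claim that there is $R$ such that the terms with $n>R$ are negative for all $x$. Otherwise there are arbitrarily long orbit segments avoiding $B_j$ on which the average of $\Delta_j$ is at least $2^{-j}$. A weak$^*$ limit of their empirical measures is an invariant probability measure which vanishes on $B_j$ and gives $\Delta_j$ integral at least $2^{-j}$. By completeness it is carried by $\bigcup_n\sigma^{-n}E_j$, and so by invariance it is carried by $E_j$. This contradicts \eqref{eq:lj}. The claim shows that $u_j$ is continuous.

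On $B_j$ we have $u_j=0$. Off $B_j$ we have $u_j=\max\{0,\Delta_j-2^{-j}+u_j\circ\sigma\}$. Hence the continuous function $\Delta_j'=\Delta_j-\partial u_j$ satisfies
\[
\Delta'_j\ge0\text{ on }X,\qquad\Delta_j'\le2^{-j}\text{ off }B_j .
\]
By \eqref{eq:lj} and the Borel--Cantelli lemma, $u=\sum_j u_j$ is finite a.e. The finite measure $\nu'=e^{-u}\nu$ is equivalent to $\mu$, and $\phi_1^{\nu'}=F_{l_1}+\sum_j\Delta_j'$ a.e.

\emph{Step 2: creating zeros on $N$.} By Lemma \ref{lem:marker} and compactness, we can choose $n_j\ge j$ so that $W_j=B_{n_j}$ satisfies
\[
W_j\cap\sigma^{-n}W_j=\emptyset\quad(1\le n\le2^j),\qquad\nu'\Bigl(\bigcup_{n<2^j}\sigma^{-n}W_j\Bigr)\le e^{-2j}.
\]
The function $w_j=\max\{0,1-2^{-j}\tau_{n_j}\}$ is continuous. We have $\partial w_j=1$ on $W_j$ and $-2^{-j}\le\partial w_j\le0$ off $W_j$. The sum $w=\sum_j w_j$ satisfies $e^w\le1+\sum_je^j\chi_{\{w_j>0\}}$, so $\omega=e^w\nu'$ is finite. Almost everywhere, $\phi_1^\omega$ equals
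\[
\Phi=F_{l_1}+\sum_j(\Delta_j'+\partial w_j).
\]
The $j$th summand is continuous and at least $-2^{-j}$, so $\Phi:X\to(-\infty,\infty]$ is lower semicontinuous. It has modulus at most $2^{-j}$ off $B_j$, so $\Phi$ is finite and continuous on $X\setminus N$. It is at least $1$ on $N$, so $\Phi=\infty$ on $N$. Therefore $e^{-\Phi/2}$ is continuous on $X$. For $\lambda\in\Lambda^n$ we conclude that $|f_\lambda|=\chi_{Z(\lambda)}\prod_{i<n}e^{-\Phi\circ\sigma^i/2}$ is continuous.
\end{proof}

\subsection{Examples}\label{sec:examples}

In each example the path space is $\{0,1\}^\N$. We write $S$ for the shift, $\beta$ for the fair Bernoulli measure, and $[0^M]$ for the set of sequences beginning with $M$ zeros. Recall that $\mathcal O_2$ is the algebra of the $1$-graph with one vertex and two loops.

\begin{example}[Zeros are needed in Theorem \ref{thm:main}(c)]
For $\mathcal O_2$, let $\mu$ be a probability measure carried by the orbit of a normal sequence and giving positive mass to each of its points. Then $\pi_{\mu,1}$ is irreducible and aperiodic. Suppose that $\psi$ satisfies Theorem \ref{thm:nonvan}(b). On the orbit $P_n(x)\ge\mu(\{x\})$, so $\psi_n(x)\ge-o(n)$ for some normal $x$. Hence $\int\psi_1\,d\beta\ge0$. By Jensen's inequality,
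\[
\int\Sigma_ne^{\psi_n}d\beta=2^n\int e^{\psi_n}d\beta\ge2^n,
\]
a contradiction. So in every continuous model some $f_\lambda$ has a zero in $Z(\lambda)$.
\end{example}

\begin{example}[The obstruction in Theorem \ref{thm:phase} occurs]
Let $\Lambda$ be the product of the graph of $\mathcal O_2$ with a single loop, so that $\sigma^{e_1}=S$ and $\sigma^{e_2}$ is the identity. Let $\mu=\beta+\beta'$, where $\beta'$ is the $(\frac13,\frac23)$ Bernoulli measure. Let $h=1$ on the sequences with digit frequency $\frac12$ and $h=-1$ elsewhere, and put $c_n=h^{n_2}$. Then $\hat c_x(e_2)=h(x)$. Both $\beta$ and $\beta'$ have full support, so $h$ is not $\mu$-a.e.\ equal to a continuous function. No model of $\pi_{\mu,c}$ has a continuous phase.
\end{example}

The remaining examples use a counting argument.

\begin{lemma}\label{lem:count}
Let $A$ be a set of at least two binary words of the same length $L$, and let $Y=A^\N\subseteq\{0,1\}^\N$. Let $Y_0$ be the set of $y\in Y$ which are eventually periodic under $S^L$ with period a power of $2$. Let $\nu$ be a finite measure with an atom at each point of $Y_0$. Then the function $y\mapsto\nu(\{S^Ly\})/\nu(\{y\})$ on $Y_0$ has no continuous extension $J:Y\to(0,\infty)$.
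\end{lemma}

\begin{proof}
Suppose that $J$ exists, and fix $v\in A$. Let $n$ be a power of $2$ and let $w\in A^n$. The sum of $\log J$ over the first $n$ points of the $S^L$-orbit of $www\cdots$ telescopes to $0$. By uniform continuity, the corresponding sum for $wvvv\cdots$ is $o(n)$, uniformly in $w$. Hence $\nu(\{wvvv\cdots\})=e^{o(n)}\nu(\{vvv\cdots\})$. There are at least $2^n$ such points, so $\nu$ is infinite.
\end{proof}

\begin{example}[Theorem \ref{thm:main}(c) needs its hypothesis on $\pi$]
For $\mathcal O_2$, let $\mu$ be carried by the eventually periodic sequences, with an atom at each. Suppose that $\pi_{\mu,1}$ has a model, with measure $\nu$, in which the $|f_\lambda|$ are continuous. The function $J_1=\sum_{\lambda\in\Lambda^1}|f_\lambda|^2$ equals $\nu(\{Sy\})/\nu(\{y\})>0$ at every atom $y$. In particular it is positive on the set of sequences containing at most one $1$.

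That set is the decreasing intersection of the compact sets $Y_M$ of sequences in which any two $1$s are separated by at least $M$ zeros. So $J_1>0$ on some $Y_M$. Take $A=\{10^{M+1},\,010^M\}$ and $L=M+2$. Then $A^\N\subseteq Y_M$, and $J=\prod_{i<L}J_1\circ S^i$ contradicts Lemma \ref{lem:count}.
\end{example}

\begin{thm}\label{thm:counter}
For every $k\ge2$ there is a finite $k$-graph with one vertex, and an irreducible monic representation of its $C^*$-algebra, which has no model in which all $|f_\lambda|$ are continuous.
\end{thm}

\begin{proof}
Let $\Lambda$ be the $2$-graph with one vertex, edges $a_0,a_1$ of degree $e_1$, edges $b_0,b_1$ of degree $e_2$, and factorization rules
\[
a_ib_j=b_ia_{i+j}\qquad(i,j\in\mathbb F_2).
\]
In an infinite path, the two edges with range at a lattice point $(m,n)$ have the same label $t(m,n)$, and $t(m,n+1)=t(m,n)+t(m+1,n)$. Reading the row $n=0$ identifies $X$ with $\mathbb F_2^\N$, $\sigma^{e_1}$ with $S$, and $\sigma^{e_2}$ with $T=1+S$.

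Let $O$ be the orbit of the zero sequence. Since $T^{2^j}=1+S^{2^j}$, it contains every sequence which is eventually $S$-periodic with period a power of $2$. In particular $O$ is dense. Let $\mu$ be carried by $O$, with an atom at each point. By Theorem \ref{thm:known}, $\pi_{\mu,1}$ is monic and irreducible.

Suppose that it has a model, with measure $\nu$, in which the $|f_\lambda|$ are continuous. Put $J_n=\sum_{\lambda\in\Lambda^n}|f_\lambda|^2$. On $O$ we have $J_n(y)=\nu(\{\sigma^ny\})/\nu(\{y\})>0$. By density, $J_{m+n}=J_m\cdot(J_n\circ\sigma^m)$ on all of $X$. Choose $M\ge1$ with $J_{e_2}>0$ on $[0^M]$, and let $L>M$ be a power of $2$. We claim that
\begin{equation}\label{eq:claim}
J_{(L,0)}(y)>0\quad\text{whenever }S^Ly\in[0^M].
\end{equation}

The function $J_{(L,0)}$ is positive on the finite set $S^{-L}\{0\}\subseteq O$, and hence on $S^{-L}[0^q]$ for some $q\ge1$. Each sequence has exactly one $T$-preimage whose $L$th coordinate is $0$. If the sequence lies in $S^{-L}[0^l]$, this preimage lies in $S^{-L}[0^{l+1}]$. Starting from $y$ and taking this preimage $q$ times, we obtain $z$ with
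\[
T^qz=y,\qquad S^LT^jz\in[0^{M+q-j}]\quad(0\le j\le q).
\]
Therefore
\[
J_{(0,q)}(z)\,J_{(L,0)}(y)=J_{(L,q)}(z)=J_{(L,0)}(z)\prod_{j<q}J_{e_2}(T^jS^Lz)>0,
\]
which proves \eqref{eq:claim}.

Let $A$ be the set of words of length $L$ which begin with $0^M$. By \eqref{eq:claim}, $J_{(L,0)}$ is strictly positive on $A^\N$. The set $Y_0$ of Lemma \ref{lem:count} lies in $O$, so that lemma gives a contradiction.

For $k>2$, take the product of $\Lambda$ with $k-2$ single loops. The path space is unchanged and the new shifts are the identity, so the same proof applies.
\end{proof}

\section{A universal representation without nonnegativity}\label{sec:univ}

Let $b$ be a continuous $\T$-valued cocycle. The elements $(b_{d(\lambda)}\chi_{Z(\lambda)})s_\lambda$ satisfy the defining relations of $C^*(\Lambda)$. They determine an automorphism $\alpha_b$, with inverse $\alpha_{\bar b}$, which fixes $C_0(X)$ pointwise and satisfies
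\begin{equation}\label{eq:twist}
\pi_{\mu,c}\circ\alpha_b=\pi_{\mu,bc}.
\end{equation}

Kishimoto, Ozawa and Sakai \cite{KOS} showed that irreducible representations of a separable $C^*$-algebra with the same kernel differ by an automorphism. For monic representations we can say exactly when the automorphism may be chosen to fix $C_0(X)$.

\begin{cor}
Let $\Lambda$ be row-finite and source-free, and let $\pi_{\mu,c}$ and $\pi_{\nu,c'}$ be irreducible monic representations. There is an automorphism $\alpha$ of $C^*(\Lambda)$ fixing $C_0(X)$ pointwise with $\pi_{\nu,c'}\cong\pi_{\mu,c}\circ\alpha$ if and only if $\mu\sim\nu$.
\end{cor}

\begin{proof}
If $\alpha$ exists, the two representations have equivalent restrictions to $C_0(X)$, so $\mu\sim\nu$. Conversely, if $\mu\sim\nu$, Theorems \ref{thm:known}(b) and \ref{thm:phase} give models $\pi_{\mu,b}$ and $\pi_{\mu,b'}$ with $b,b'$ continuous. Take $\alpha=\alpha_{b'\bar b}$.
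\end{proof}

Now let $\Lambda$ be finite. The universal representation $\pi_{univ}$ of \cite[Proposition 5.3]{FGJKP} acts on the Hilbert space of half-densities $f\sqrt{d\mu}$ on $X$, and $C(X)$ acts by multiplication. For $\mu$ quasi-invariant with full support, \cite[Theorem 5.7]{FGJKP} states that $f\mapsto f\sqrt{d\mu}$ identifies the nonnegative representation $\pi_{\mu,1}$ with the restriction of $\pi_{univ}$ to
\[
\mathcal L^2(\mu)=\{f\sqrt{d\mu}:f\in L^2(X,\mu)\}.
\]

\begin{thm}
Let $\Lambda$ be a finite $k$-graph with no sources. A monic representation $\pi$ is equivalent to a subrepresentation of $\pi_{univ}\circ\alpha_b$, for some continuous $\T$-valued cocycle $b$, if and only if it satisfies Theorem \ref{thm:phase}(b). In particular this holds for all irreducible and all aperiodic monic representations, and for all monic representations when $k=1$.
\end{thm}

\begin{proof}
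If Theorem \ref{thm:phase}(b) holds, then $\pi\cong\pi_{\mu,1}\circ\alpha_b$ for some continuous $b$, by \eqref{eq:twist}. This is equivalent to the restriction of $\pi_{univ}\circ\alpha_b$ to $\mathcal L^2(\mu)$.

Conversely, let $\pi$ be a monic subrepresentation of $\pi_{univ}\circ\alpha_b$, and let $f\sqrt{d\nu}$ be a cyclic vector for $C(X)$. Then $\pi$ acts on $\mathcal L^2(\mu)$, where $\mu=|f|^2\nu$. This is the spectral measure of the cyclic vector, so by Theorem \ref{thm:known}(a) it is quasi-invariant with full support. Hence $\pi\cong\pi_{\mu,1}\circ\alpha_b=\pi_{\mu,b}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} S. Bezuglyi and P. E. T. Jorgensen, \emph{Representations of Cuntz--Krieger relations, dynamics on Bratteli diagrams, and path-space measures}, Contemp. Math. \textbf{650} (2015), 57--88.

\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena, \emph{Classification of representations of higher-rank graph $C^*$-algebras}, arXiv:2604.15883.

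\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{DJ} D. E. Dutkay and P. E. T. Jorgensen, \emph{Monic representations of the Cuntz algebra and Markov measures}, J. Funct. Anal. \textbf{267} (2014), 1011--1034.

\bibitem{FGG} C. Farsi, E. Gillaspy and D. Gon\c calves, \emph{Irreducibility and monicity for representations of $k$-graph $C^*$-algebras}, arXiv:2102.02910.

\bibitem{FGJKP} C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer, \emph{Monic representations of finite higher-rank graphs}, arXiv:1804.03455.

\bibitem{Jen} O. Jenkinson, \emph{Every ergodic measure is uniquely maximizing}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 383--392.

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \emph{Homogeneity of the pure state space of a separable $C^*$-algebra}, Canad. Math. Bull. \textbf{46} (2003), 365--372.

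\bibitem{Koc} A. V. Ko\v cergin, \emph{On the homology of functions over dynamical systems}, Dokl. Akad. Nauk SSSR \textbf{231} (1976), 795--798.

\bibitem{Kr} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{Led} F. Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 561--563.

\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{PRW} D. Pask, I. Raeburn and N. A. Weaver, \emph{A family of $2$-graphs arising from two-dimensional subshifts}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1613--1639.

\bibitem{Ren} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

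\bibitem{Rud} D. J. Rudolph, \emph{$\Z^n$ and $\mathbb R^n$ cocycle extensions and complementary algebras}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 583--599.

\end{thebibliography}

\end{document}
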